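\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[round,authoryear]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist{nosep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\1}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}

\title{Aligned Incumbents and the Regret of Expected Improvement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to logarithmic factors, the Bayesian regret of expected
improvement with noisy evaluations. When the incumbent is the largest
posterior mean, over the domain or over the evaluated points, cumulative
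regret after $T$ evaluations is $\sqrt T$ up to a power of $\log T$. This
holds in every dimension, for Mat\'ern priors of every smoothness and for the
squared exponential prior, and no sampling rule has a smaller exponent. The
rule needs no variance inflation or forced exploration, and its criterion need
only be maximized within a constant factor. When the incumbent is the largest
observation, regret under a Mat\'ern prior is linear.
\end{abstract}

\section{Introduction}\label{sec:intro}

An engineer who tunes an expensive process must decide which setting to try
next. She can keep a record of the best value so far, called the incumbent,
and try the setting whose expected excess over that record is largest. This is
the expected improvement rule of \citet{Mockus} and \citet{Jones}, one of the
most widely used methods of Bayesian optimization. With noisy measurements,
the rule may keep returning to a setting that is already well understood. It
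may also abandon the best setting after a few unlucky readings. We ask how
much these errors cost.

We take the objective to be a draw from the Gaussian process that the rule
uses as its prior. Performance is measured by the expected sum of the
shortfalls from the maximum over $T$ evaluations. Since the objective is never
observed exactly, the incumbent must be estimated. The three usual estimates
are the largest posterior mean, the largest posterior mean at an evaluated
point, and the largest observation. For the first two, \citet{WangEtAl2025}
prove sublinear regret bounds in which the exponent of $T$ is at least $3/4$.
These are the best bounds we know of for the unmodified rule, and they leave
open whether it attains the optimal rate. For the third estimate, their
analysis leaves open whether regret is sublinear.

Our main result is that the exponent is $1/2$ for both posterior-mean
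incumbents. It covers every dimension, every Mat\'ern smoothness, and the
squared exponential kernel. For each of these priors, no other rule does
better by more than a power of $\log T$. With the largest observation as
incumbent, regret under a Mat\'ern prior is linear.

The incumbent acts as a cutoff. If it equals the posterior mean at some point,
that point is at indifference, and its expected improvement is proportional to
its posterior standard deviation. After $t$ evaluations this is at least of
order $t^{-1/2}$. A point far below the cutoff is valued only through a
Gaussian tail and cannot compete. Every evaluated point is therefore a
plausible rival to the incumbent.

The difficulty is that the incumbent may itself be too low. A point can be set
aside once its expected excess falls to about $t^{-1/2}$, and a union bound
over a fine grid cannot absorb errors that large. We instead bound the
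expected cost of a low incumbent, in three steps. First, the nearly optimal
points lie in a few small cubes. Second, the expected excess of the maximum
over such a cube is at most a logarithmic power times the largest pointwise
expected improvement. Third, each cube has a limited budget for the squared
standard deviations of the points evaluated in it. A low incumbent thus forces
informative evaluations, and the budget limits how many there can be.

The argument adapts an idea of \citet{IvanikLukyanov} from costly social
learning. In their model an experiment is worth $2\E(Q-c)_+$, where $Q$ is the
private posterior and $c$ is a cutoff above the public belief. They show that
the cutoff tracks the belief as far as incentives allow, and that the squared
values of the chosen experiments are bounded in total by prior uncertainty.
With Gaussian signals, they contrast the first-order value at indifference
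with the tail value away from it. Expected improvement has the same form, and
we use the same ingredients. Their theorems concern limits with a binary
state, and we do not invoke them. A rate for an unknown function requires the
budget to be applied separately at each location and scale.

Several parts of the proof have precedents in optimization.
\citet{WangdeFreitas} use the variance floor at the incumbent to control the
chosen point. The determinant form of the budget is due to \citet{Srinivas},
its finite-rank estimate to \citet{Vakili}, and its use on small cubes to
\citet{Janz}. \citet{Iwazaki} localizes the budget near the maximizer and
obtains a square-root rate, with high probability and up to logarithms, for
upper confidence bounds under sufficiently smooth priors. Upper and lower
bounds with exponent $1/2$ are given by \citet{Scarlett} for smooth priors in
one dimension and by \citet{WangTanScarlett} for Brownian motion, using other
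algorithms. \citet{Grill} count the nearly optimal points of a Brownian path.

Other results on expected improvement concern exact evaluations
\citep{Bull,Bect}, finitely many alternatives \citep{Ryzhov}, or modified
rules that rescale the variance \citep{WangdeFreitas,TranThe} or randomize the
incumbent \citep{TakenoEtAl2025}. Recent regret analyses of related rules
include \citet{Takeno2026} and \citet{TakenoIwazaki}.

Section~\ref{sec:model} sets out the model and the budget.
Section~\ref{sec:criterion} gives a sufficient condition for square-root
regret, and Section~\ref{sec:ei} treats the three incumbents.
Section~\ref{sec:conclusion} states what remains open. The longer proofs are
in the appendices.

\section{Model and the value of an evaluation}\label{sec:model}

\subsection{Evaluations, beliefs, and incumbents}

Let $f$ be a continuous centered Gaussian process on $X=[0,1]^d$ with
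covariance $k$. At date $t=1,2,\ldots$, a sampling rule chooses $x_t\in X$ as
a measurable function of the history $\mathcal H_{t-1}$ and observes
$y_t=f(x_t)+\varepsilon_t$. The errors are independent $N(0,\sigma^2)$
variables, independent of $f$, with $\sigma>0$. Any randomization by the rule
is included in the history. Write
\[
 f^*=\max_Xf,\qquad \Delta(x)=f^*-f(x),\qquad
 R_T=\E\sum_{t\leq T}\Delta(x_t).
\]

Let $\E_t$ denote expectation given $\mathcal H_{t-1}$. The conditional law of
$f$ is Gaussian, with mean $\mu_t(x)$ and standard deviation $s_t(x)$. Put
$\bar s_t=s_t(x_t)$. The expected improvement of $x$ over a cutoff $c$ is
\[
 D_t(x,c)=\E_t(f(x)-c)_+
 =s_t(x)\,\psi\!\left(\frac{c-\mu_t(x)}{s_t(x)}\right),
 \qquad \psi(u)=\phi(u)-u\overline\Phi(u),
\]
where $\phi$ and $\overline\Phi$ are the standard normal density and upper
tail. The three incumbents are
\[
 c_t^{\mathrm{mean}}=\max_{x\in X}\mu_t(x),\qquad
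 c_t^{\mathrm{samp}}=\max_{i<t}\mu_t(x_i),\qquad
 c_t^{\mathrm{obs}}=\max_{i<t}y_i,
\]
each set to zero at $t=1$. An \emph{expected improvement rule} with incumbent
$c_t$ and accuracy $\kappa\in(0,1]$ satisfies
\begin{equation}\label{eq:rule}
 D_t(x_t,c_t)\geq\kappa V_t,\qquad V_t=\max_{x\in X}D_t(x,c_t).
\end{equation}
The usual rule has $\kappa=1$.

\subsection{Priors and conventions}

\begin{assumption}\label{ass:prior}
The covariance is $k(x,x')=\int_{\R^d}e^{i\omega\cdot(x-x')}S(\omega)\,d\omega$
for a symmetric probability density $S$. In the \emph{Mat\'ern case}, $S$ lies
between two positive multiples of $(1+|\omega|)^{-2\nu-d}$, with $\nu>0$. In
the \emph{squared exponential case}, $S$ is Gaussian.
\end{assumption}

This assumption holds throughout. It allows any fixed length scales, and
$k(x,x)=1$ is a choice of units. Let $H$ be the reproducing kernel Hilbert
space of $k$ on $\R^d$, and write $k_x=k(\cdot,x)$. The posterior covariance is
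$\langle B_tk_x,B_tk_{x'}\rangle_H$, where
\[
 B_t=\Bigl(\Id+\sigma^{-2}\sum_{i<t}k_{x_i}\otimes k_{x_i}\Bigr)^{-1/2}
\]
is a contraction of $H$. Equivalently, for a finite linear combination $\ell$
of point evaluations, the posterior standard deviation of $\ell(f)$ is
\begin{equation}\label{eq:dual}
 \sup_{u\in H\setminus\{0\}}\frac{\ell(u)}{\|u\|_t},\qquad
 \|u\|_t^2=\|u\|_H^2+\sigma^{-2}\sum_{i<t}u(x_i)^2.
\end{equation}
Taking $u=k_x$ gives the lower bound in
\begin{equation}\label{eq:floor}
 (1+t/\sigma^2)^{-1/2}\leq s_t(x)\leq1.
\end{equation}
In the Mat\'ern case, $H$ is the Sobolev space of order $\nu+d/2$. For each
fixed smooth, compactly supported $\chi$, scaling gives
\begin{equation}\label{eq:bump}
 \|\chi((\cdot-y)/r)\|_H\leq Cr^{-\nu},\qquad 0<r\leq1.
\end{equation}

The letter $C$ denotes a positive constant that may change between
occurrences. It may depend on $d$, $k$, $\sigma$, and the fixed parameters of
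a statement, but not on $T$. We take $T$ sufficiently large and put
$L=\log T$.

\subsection{Value at the cutoff and the information budget}

\begin{lemma}\label{lem:value}
For every $x$ and $c$,
\begin{equation}\label{eq:value}
 (\mu_t(x)-c)_+\leq D_t(x,c)\leq(\mu_t(x)-c)_++\phi(0)s_t(x).
\end{equation}
For $u\geq0$ we have $\psi(u)\leq\phi(u)$, with equality at zero. For all real
$u$ and all $w\geq0$,
\begin{equation}\label{eq:shift}
 \psi(u-w)\leq e^{C(1+u_+)w}\psi(u).
\end{equation}
\end{lemma}

\begin{proof}
Jensen's inequality and subadditivity of the positive part give
\eqref{eq:value}. The second claim follows from the formula for $\psi$.
Finally, $-\psi'/\psi=\overline\Phi/\psi$ is continuous, bounded on
$(-\infty,0]$, and asymptotic to $u$ as $u\to\infty$. It is therefore at most
$C(1+u_+)$. Integrating over $[u-w,u]$ proves \eqref{eq:shift}.
\end{proof}

For a point whose mean does not exceed the cutoff, value is thus bounded by
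the standard deviation. The next lemma limits the sum of the squared standard
deviations in any region where the prior is nearly finite dimensional.

\begin{lemma}\label{lem:budget}
Let $Q\subset X$, and suppose every $k_x$ with $x\in Q$ is within distance
$\eta$ of one $m$-dimensional subspace of $H$. Let $I$ be a nonempty finite
set of dates with $x_t\in Q$, and let $\varsigma=\sup_Qs_{\min I}$. Along
every history,
\begin{equation}\label{eq:budget}
 \log(1+\sigma^{-2})\sum_{t\in I}\bar s_t^{\,2}
 \leq m\log\Bigl(1+\frac{|I|\varsigma^2}{\sigma^2}\Bigr)
 +\frac{|I|\eta^2}{\sigma^2}.
\end{equation}
\end{lemma}

\begin{proof}
Put $B=B_{\min I}$, and let $K$ be the Gram matrix of $(Bk_{x_t})_{t\in I}$.
Successive Schur complements give
$\det(\Id+\sigma^{-2}K)=\prod_{t\in I}(1+\sigma^{-2}v_t)$. Here $v_t$ is the
variance at $x_t$ computed from the design points before $\min I$ and the
earlier ones in $I$. Additional points reduce variance, so
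$v_t\geq\bar s_t^{\,2}$. Since $\bar s_t\leq1$, concavity of the logarithm
bounds the left side of \eqref{eq:budget} by $\log\det(\Id+\sigma^{-2}K)$.

Project the vectors $Bk_{x_t}$ onto the image of the subspace under $B$. This
gives $K=K'+K''$ with both terms positive semidefinite. The first has rank at
most $m$ and trace at most $|I|\varsigma^2$, and the second has trace at most
$|I|\eta^2$. The result follows from
\[
 \log\det(\Id+\sigma^{-2}K)
 \leq\log\det(\Id+\sigma^{-2}K')+\sigma^{-2}\operatorname{tr}K''.\qedhere
\]
\end{proof}

\section{When regret grows like a square root}\label{sec:criterion}

\subsection{Where the maximum can be}

Let $e_t=f-\mu_t$, and let $\rho_t(x,x')$ be the posterior standard deviation
of $f(x)-f(x')$. Define $G_t$ as the event that, for all $x,x'\in X$,
\begin{equation}\label{eq:G}
 |e_t(x)|\leq Ls_t(x),\qquad
 |e_t(x)-e_t(x')|\leq L\bigl(\rho_t(x,x')+T^{-1}\bigr).
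\end{equation}

\begin{lemma}\label{lem:confidence}
Under any sampling rule, $\Prb(G_1\cap\dots\cap G_T)\geq1-T^{-4}$.
\end{lemma}

Let $\mathcal D$ be the set of numbers $2^{-j}$, $j\geq1$, that are at least
$\frac12(1+T/\sigma^2)^{-1/2}$. It has at most $CL$ elements. By
\eqref{eq:floor}, each $s_t(x)$ with $t\leq T$ lies in $[\delta,2\delta]$ for
some $\delta\in\mathcal D$.

Call a closed cube $Q\subset X$ \emph{$\delta$-simple} if there is a
polynomial $p:\R^d\to H$ of degree at most $\lceil L\rceil$ with
\[
 \|k_x-p(x)\|_H\leq\delta/L^2\qquad(x\in Q).
\]
The coefficients of $p$ span a space of dimension at most $(L+2)^d$. Apply
Lemma~\ref{lem:budget} to the dates at which $x_t\in Q$ and
$\bar s_t\geq\delta$. The last term in \eqref{eq:budget} can then be absorbed
on the left, so
\begin{equation}\label{eq:local-budget}
 \sum_{t\leq T}\bar s_t^{\,2}\,\1\{x_t\in Q,\ \bar s_t\geq\delta\}\leq L^C.
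\end{equation}

Covering $X$ may require a power of $T$ such cubes. Far fewer are needed near
the maximum.

\begin{lemma}\label{lem:few}
There are nonrandom finite covers $\mathcal P_\delta$ of $X$ by
$\delta$-simple cubes, $\delta\in\mathcal D$, with the following property. For
every fixed $a\geq0$ there is a constant $b$ such that, for each
$\delta\in\mathcal D$,
\[
 \Prb\bigl(\{\Delta\leq L^a\delta\}\text{ meets more than $L^b$ cubes of }
 \mathcal P_\delta\bigr)\leq T^{-5}.
\]
\end{lemma}

The reason is that a path with many nearly optimal cubes can be modified in
many ways, by slightly raising a chosen subset of them. Each modification has
a controlled likelihood ratio, and the subset can be read off from the
modified path. Paths with many such cubes must therefore be rare. This
argument needs neither derivatives nor an interior maximizer.

\begin{lemma}\label{lem:uniform}
Let $\delta\in\mathcal D$, let $Q$ be $\delta$-simple, and let $t\leq T$. Put
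$Q_t(\delta)=\{x\in Q:\delta\leq s_t(x)\leq2\delta\}$. For any cutoff $c_t$
determined by the history, with $V_t=\max_XD_t(\cdot,c_t)$,
\[
 \E_t\Bigl[\1_{G_t}\sup_{x\in Q_t(\delta)}(f(x)-c_t)_+\Bigr]\leq L^CV_t.
\]
An empty supremum is zero.
\end{lemma}

The three lemmas are proved in Appendix~\ref{app:local}.

\subsection{A criterion in terms of the cutoff}

\begin{theorem}\label{thm:criterion}
Consider any sampling rule. Suppose there are a constant $A\geq1$ and
$\mathcal H_{t-1}$-measurable variables $c_t$ and $g_t\geq0$ such that, for all
$t\leq T$,
\begin{align}
 c_t-\mu_t(x_t)&\leq A\sqrt{\log(t+1)}\;\bar s_t,\label{eq:track}\\
 V_t=\max_{x\in X}D_t(x,c_t)&\leq A(\bar s_t+g_t),\label{eq:reveal}
\end{align}
and $\sum_{t\leq T}\E g_t\leq A\sqrt T$. Then $R_T\leq\sqrt T(\log T)^C$.
\end{theorem}

\begin{proof}
Take $b$ from Lemma~\ref{lem:few} with $a=2$. Let $\Omega$ be the event that
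every $G_t$ holds and that, for every $\delta\in\mathcal D$, the set
$\{\Delta\leq L^2\delta\}$ meets at most $L^b$ cubes of $\mathcal P_\delta$.
Then $\Prb(\Omega^c)\leq2T^{-4}$. Put $w_t=(f^*-c_t)_+$. On $\Omega$,
\eqref{eq:G} and \eqref{eq:track} give
\begin{equation}\label{eq:one-step}
 \Delta(x_t)\leq w_t+(A+1)L\bar s_t.
\end{equation}

\emph{The cost of a low cutoff.} Call $Q\in\mathcal P_\delta$ active at date
$t$ if some $x\in Q_t(\delta)$ has $\mu_t(x)\geq c_t-2L\delta$. The active
cubes and their number $n_t(\delta)$ are determined by the history.

Suppose $\Omega$ holds and $w_t>0$. Choose a maximizer $x^*$ of $f$ and
$\delta\in\mathcal D$ with $\delta\leq s_t(x^*)\leq2\delta$. Since
$\mu_t(x^*)\geq f^*-2L\delta$, a cube of $\mathcal P_\delta$ containing $x^*$
is active. Also, by \eqref{eq:value},
\[
 w_t\leq(\mu_t(x^*)-c_t)_++2L\delta\leq V_t+2L\delta.
\]
If $V_t\geq\delta$, then $w_t\leq3LV_t$. Otherwise $w_t\leq3L\delta$. Every
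active cube contains a point with $f(x)\geq c_t-4L\delta$, and in this second
case that point has $\Delta(x)\leq7L\delta\leq L^2\delta$. It follows that
$n_t(\delta)\leq L^b$. Combining the cases,
\[
 w_t\1_\Omega\leq3LV_t+
 \sum_{\delta\in\mathcal D}\1\{n_t(\delta)\leq L^b\}
 \sum_{\substack{Q\in\mathcal P_\delta\\ \text{active}}}
 \1_{G_t}\sup_{Q_t(\delta)}(f-c_t)_+.
\]
Take conditional expectations and apply Lemma~\ref{lem:uniform}. For a
constant $q$, which we now fix,
\begin{equation}\label{eq:low-cutoff}
 \E[w_t\1_\Omega]\leq L^q\,\E V_t\leq AL^q(\E\bar s_t+\E g_t).
\end{equation}

\emph{Reduction to nearly optimal evaluations.} Let $N_t$ be the event
$\Delta(x_t)\leq\frac12L^{q+2}\bar s_t$. By \eqref{eq:one-step}, it holds on
$\Omega$ whenever $w_t\leq2AL^q\bar s_t$. Since $\bar s_t\leq1$,
\[
 \bar s_t\leq\frac{w_t\1_\Omega}{2AL^q}+\bar s_t\1_{N_t}+\1_{\Omega^c}.
\]
By \eqref{eq:low-cutoff}, the first term on the right has expectation at most
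$\frac12(\E\bar s_t+\E g_t)$. Rearranging gives
\begin{equation}\label{eq:absorb}
 \E\bar s_t\leq\E g_t+2\E[\bar s_t\1_{N_t}]+4T^{-4}.
\end{equation}

\emph{Use of the budget.} Fix $\delta\in\mathcal D$. If $N_t$ holds and
$\delta\leq\bar s_t\leq2\delta$, then $\Delta(x_t)\leq L^{q+2}\delta$. Apply
Lemma~\ref{lem:few} again, now with $a=q+2$. Except with probability $T^{-5}$,
all these evaluations lie in at most $L^C$ cubes of $\mathcal P_\delta$. By
\eqref{eq:local-budget}, the sum of their $\bar s_t$ within one cube is at most
$L^C/\delta$. On the exceptional event we use $\sum_t\bar s_t\leq T$. Since
$\sum_{\delta\in\mathcal D}\delta^{-1}\leq C\sqrt T$,
\[
 \E\sum_{t\leq T}\bar s_t\1_{N_t}\leq L^C\sqrt T.
\]
Equation~\eqref{eq:absorb} gives a bound of the same form for
$\sum_t\E\bar s_t$. Equations~\eqref{eq:one-step} and \eqref{eq:low-cutoff}
then give one for the regret incurred on $\Omega$. The remaining regret is at
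most $2T(\E\|f\|_\infty^2)^{1/2}\Prb(\Omega^c)^{1/2}\leq C$.
\end{proof}

Condition~\eqref{eq:track} keeps the cutoff from rising far above the belief
at the chosen point. Condition~\eqref{eq:reveal} requires the chosen
evaluation to be informative whenever substantial value remains, apart from an
allowance $g_t$. The cutoff need not be an upper confidence bound for $f^*$.

\section{Expected improvement and the choice of incumbent}\label{sec:ei}

\subsection{The regret rate}

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass:prior}, the following hold for all sufficiently
large $T$.
\begin{enumerate}[label=(\roman*)]
 \item Every expected improvement rule with fixed accuracy $\kappa\in(0,1]$
 and incumbent $c_t^{\mathrm{mean}}$ or $c_t^{\mathrm{samp}}$ satisfies
 \[
  R_T\leq\sqrt T\,(\log T)^C.
 \]
 \item Every sampling rule satisfies $R_T\geq\sqrt T\,(\log T)^{-C}$.
\end{enumerate}
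\end{theorem}

\begin{proof}
Part (ii) is proved in Appendix~\ref{app:lower}. For part (i), we verify the
conditions of Theorem~\ref{thm:criterion}.

Under either incumbent, $c_t=\mu_t(a_t)$ for some $a_t\in X$, with $a_1=x_1$.
By \eqref{eq:floor},
\[
 V_t\geq D_t(a_t,c_t)=\phi(0)s_t(a_t)\geq C^{-1}t^{-1/2}.
\]
Let $u=(c_t-\mu_t(x_t))/\bar s_t$. If $u>0$, then Lemma~\ref{lem:value} and
\eqref{eq:rule} give $\phi(u)\geq D_t(x_t,c_t)\geq C^{-1}t^{-1/2}$. Hence
$u\leq C\sqrt{\log(t+1)}$, which is \eqref{eq:track}.

Put $g_t=(\mu_t(x_t)-c_t)_+$. By \eqref{eq:rule} and \eqref{eq:value},
$V_t\leq\kappa^{-1}(\bar s_t+g_t)$, which is \eqref{eq:reveal}. Under
$c_t^{\mathrm{mean}}$ we have $g_t=0$. Under $c_t^{\mathrm{samp}}$, both $a_t$
and $x_t$ have been evaluated before date $t+1$. The martingale property of
the posterior mean then gives
\[
 \E_tc_{t+1}\geq\max\{\mu_t(a_t),\mu_t(x_t)\}=c_t+g_t.
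\]
Since $c_1=0$ and $\E c_{T+1}\leq\E f^*$, we obtain
$\sum_{t\leq T}\E g_t\leq\E f^*<\infty$.
\end{proof}

The upper bound has two further consequences. A maximizer of $\mu_{T+1}$ has
expected shortfall at most $R_T/T\leq T^{-1/2}(\log T)^C$, because its
posterior mean is at least the average over the evaluated points. Also,
Markov's inequality and the Borel--Cantelli lemma along $T=2^j$ show that
realized cumulative regret is almost surely $O(\sqrt T(\log T)^{C+2})$.

\subsection{When the incumbent outruns the belief}

The largest observation need not equal the posterior mean anywhere. It records
the most favorable errors and eventually exceeds $f^*$ by an arbitrary amount.

\begin{proposition}\label{prop:observed}
In the Mat\'ern case, consider expected improvement with $\kappa=1$ and
incumbent $c_t^{\mathrm{obs}}$. Almost surely, every nonempty open subset of
$X$ receives a fraction of the evaluations that is eventually bounded away
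from zero. Consequently, $\liminf_{T\to\infty}R_T/T>0$.
\end{proposition}

Once the cutoff is far above every posterior mean, differences in means matter
little, and the rule selects points of nearly maximal variance. It keeps
learning about the whole function and never concentrates on the maximum.
Appendix~\ref{app:observed} gives the proof.

\section{Conclusion}\label{sec:conclusion}

With a posterior-mean incumbent, expected improvement has the best possible
Bayesian regret up to logarithmic factors. Alignment of the cutoff with the
belief rules out implausible evaluations, and a local information budget
bounds the cost of underestimating the maximum. The largest observation does
not stay aligned, and under a Mat\'ern prior it produces linear regret.

We have not determined the exact power of the logarithm. The power given by
our proof depends on the dimension and smoothness. The results also assume a
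correctly specified prior and a known noise variance. They give no worst-case
bound over a function class and do not cover estimated hyperparameters.

\appendix
\numberwithin{equation}{section}

\section{Proofs of the local estimates}\label{app:local}

\subsection{Proof of Lemma~\ref{lem:confidence}}

\begin{proof}
By the Gaussian continuity theorem, there is $\alpha>0$ such that the
$\alpha$-H\"older norm of $f$ has finite expectation and
$\rho_1(x,x')\leq C|x-x'|^\alpha$. Jensen's inequality bounds the expected
H\"older norms of $\mu_t$ and $e_t$ uniformly in $t$. Except with probability
$CT^{-5}$, these norms are at most $T^6$ for all $t\leq T+1$. Moreover,
$|s_t(x)-s_t(x')|\leq\rho_t(x,x')\leq\rho_1(x,x')$.

Choose a grid of at most $T^C$ points, fine enough that on this event rounding
to the grid changes $e_t$, $s_t$, and $\rho_t$ by at most $T^{-2}$. Given the
history, $e_t$ is centered Gaussian. A union bound shows that
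\[
 |e_t(x)|\leq\tfrac12Ls_t(x),\qquad
 |e_t(x)-e_t(x')|\leq\tfrac12L\rho_t(x,x')
\]
at all grid points and dates $t\leq T$, except with probability
$T^Ce^{-L^2/8}$. Rounding and \eqref{eq:floor} now give \eqref{eq:G}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:few}}

\begin{proof}
\emph{Polynomial approximation.} Identify $H$ isometrically with the
Hermitian functions in $L^2(S(\omega)\,d\omega)$, so that $k_x$ corresponds to
$e^{i\omega\cdot x}$. On a cube of side $r$, the Taylor polynomial in $x$ of
degree $n$ approximates this exponential within
$(\sqrt d\,r|\omega|)^{n+1}/(n+1)!$.

In the squared exponential case, take $r=1$ and $n=\lceil L\rceil$. Gaussian
moments bound the error in $H$ by $(C/\sqrt n)^{n+1}\leq T^{-2}$. Thus $X$ is
$\delta$-simple, and $\mathcal P_\delta=\{X\}$ proves the lemma.

In the Mat\'ern case, take $n=\lfloor\nu\rfloor$ and multiply the Taylor
polynomial by $\1\{|\omega|\leq1/r\}$. Since $n+1>\nu$, for $r\leq1$ the
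resulting polynomial satisfies
\begin{equation}\label{eq:taylor}
 \|k_x-p(x)\|_H^2
 \leq C\int_{|\omega|\leq1/r}(r|\omega|)^{2n+2}S\,d\omega
 +\int_{|\omega|>1/r}S\,d\omega\leq Cr^{2\nu}.
\end{equation}
We can therefore take for $\mathcal P_\delta$ a regular grid of
$\delta$-simple cubes with side at least $C^{-1}(\delta/L^2)^{1/\nu}$.

\emph{Counting high cubes.} Consider any regular grid of at most $T^C$ cubes,
with side $r\leq1$, and put $\theta=r^\nu/L$. Call a cube $Q$ high if
$\max_Qf\geq f^*-\theta$. We show that
\begin{equation}\label{eq:high}
 \Prb(\text{more than $L^2$ cubes are high})\leq T^{-5}.
\end{equation}

Color the cubes with $2^d$ colors according to the parities of their
coordinates. For each $Q$, rescale a fixed smooth nonnegative bump to obtain
$u_Q$, equal to $2\theta$ on $Q$ and supported in the concentric cube of side
$2r$. It vanishes on all other cubes of the same color. By \eqref{eq:bump},
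$\|u_Q\|_H\leq C/L$.

Let $\gamma$ be the law of $f$ on $C(X)$. The Cameron--Martin formula
\citep{Bogachev} states that, for $u\in H$ and a measurable set $F$,
\[
 \gamma(F+u)=\int_F\exp\bigl(-\xi_u-\tfrac12\operatorname{Var}\xi_u\bigr)
 \,d\gamma.
\]
Here $\xi_u$ is centered Gaussian, linear in $u$, and has variance at most
$\|u\|_H^2$. Let $E$ be the event that $|\xi_{u_Q}|\leq1$ for every cube. Then
$\gamma(E^c)\leq T^Ce^{-L^2/C}$.

Fix a color and put $j=\lceil L\rceil$. For a set $J$ of $j$ cubes of that
color, let $F_J$ be the part of $E$ on which all cubes of $J$ are high, and
put $u_J=\sum_{Q\in J}u_Q$. The triangle inequality gives $\|u_J\|_H\leq C$,
so
\[
 \gamma(F_J+u_J)\geq e^{-j-C}\gamma(F_J).
\]
For $f\in F_J$, the maximum of $f+u_J$ is at least $f^*+\theta$ on each cube
of $J$. It is at most $f^*$ on every other cube of that color. Thus $J$
consists of the $j$ cubes of that color on which $f+u_J$ has the largest
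maxima. The sets $F_J+u_J$ are therefore disjoint. If $M$ counts the high
cubes of the color, it follows that
\[
 \E\Bigl[\1_E\binom Mj\Bigr]=\sum_J\gamma(F_J)\leq e^{j+C}.
\]
When $M\geq L^2/2^d$, we have $\binom Mj\geq(M/j)^j\geq(L/2^{d+1})^j$.
Markov's inequality and a sum over colors bound the probability in
\eqref{eq:high} by $(C/L)^j+\gamma(E^c)$. This is at most $T^{-5}$ for large
$T$.

\emph{Passing to the cover.} If $L^{a+1}\delta\geq1$, the whole grid
$\mathcal P_\delta$ has at most $CL^{(a+3)d/\nu}$ cubes. Otherwise choose a
reciprocal integer $r$ with
$L^{a+1}\delta\leq r^\nu\leq2^\nu L^{a+1}\delta$. Every point with
$\Delta\leq L^a\delta$ lies in a high cube of side $r$, and each such cube
meets at most $CL^{(a+3)d/\nu}$ cubes of $\mathcal P_\delta$. By
\eqref{eq:high}, the lemma holds with $b=3+(a+3)d/\nu$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:uniform}}

\begin{proof}
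We use the following bound \citep{Warren,PollackRoy}: $M\geq1$ real
polynomials of degree at most $n\geq1$ in $d$ variables realize at most
$(C_dMn)^d$ sign vectors in $\{-,0,+\}^M$.

Fix the history and put $\eta=\delta/L^2$. Let $p$ be the polynomial
associated with $Q$. The values of $B_tp$ lie in a space of dimension
$m\leq(L+2)^d$. Their coordinates $p_1,\ldots,p_m$ in an orthonormal basis are
real polynomials of degree at most $\lceil L\rceil$. On $Q_t(\delta)$ they are
bounded in absolute value by $s_t(x)+\eta\leq3\delta$.

Partition $Q_t(\delta)$ according to the signs of
\[
 p_i(x)-l\eta/\sqrt m,\qquad 1\leq i\leq m,\quad
 l\in\mathbb Z,\quad |l|\leq3L^2\sqrt m+1.
\]
There are at most $L^C$ cells. Within a cell each $p_i$ varies by at most
$\eta/\sqrt m$. Since $B_t$ is a contraction, two points of a cell satisfy
\[
 \rho_t(x,x')=\|B_tk_x-B_tk_{x'}\|_H\leq3\eta.
\]

In each cell choose $x'$ whose posterior mean is within $\eta$ of the supremum
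over the cell. We have $T^{-1}\leq\eta$. On $G_t$, every $x$ in the cell
therefore satisfies
\[
 f(x)\leq f(x')+\eta+L(3\eta+T^{-1})\leq f(x')+5s_t(x')/L.
\]
Put $u=(c_t-\mu_t(x'))/s_t(x')$. If $u>2L$, the right side is below $c_t$ on
$G_t$, and the cell contributes nothing. Otherwise \eqref{eq:shift} bounds its
expected contribution by
\[
 s_t(x')\psi(u-5/L)\leq Cs_t(x')\psi(u)=CD_t(x',c_t)\leq CV_t.
\]
Summing over the cells proves the lemma.
\end{proof}

\section{Proofs of the lower bounds}

\subsection{Proof of Theorem~\ref{thm:main}(ii)}\label{app:lower}

\begin{proof}
Let $\hat x=x_U$, where $U$ is independent and uniform on $\{1,\ldots,T\}$.
Then $\E\Delta(\hat x)=R_T/T$. We may assume $R_T\leq\sqrt T$, and must show
$\E\Delta(\hat x)\geq T^{-1/2}L^{-C}$. In this proof, posterior quantities
condition on $\mathcal H_T$ and $U$.

Let $X_0=[1/4,3/4]^d$ and let $\mathbf e$ be the first coordinate vector. For
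$y\in X_0$ and a step $h\in[T^{-C},1/4]$ to be chosen, put
\[
 \ell_y(u)=u(y+h\mathbf e)-u(y-h\mathbf e),\qquad
 \lambda_y(u)=u(y+h\mathbf e)+u(y-h\mathbf e)-2u(y).
\]
Comparing $y$ with its two neighbors gives
\begin{equation}\label{eq:neighbors}
 2\Delta(y)\geq\bigl(|\ell_y(f)|+\lambda_y(f)\bigr)_+.
\end{equation}
The prior variance of $\lambda_y(f)$ is
$v=\int16\sin^4(h\omega_1/2)S(\omega)\,d\omega$. It is at most
$CLh^{2\beta}$, where $\beta=\min\{\nu,2\}$ in the Mat\'ern case and $\beta=2$
in the squared exponential case. A Gaussian maximal inequality on a grid of
size $T^C$, together with H\"older continuity, yields
\begin{equation}\label{eq:modulus}
 \E\sup_{y\in X_0}|\lambda_y(f)|\leq CLh^\beta.
\end{equation}

The restrictions of functions in $H$ are dense in $C(X)$, so the prior has
full support. With positive probability, $\Delta\geq1$ outside $X_0$. Since
$\E\Delta(\hat x)\leq T^{-1/2}$, it follows that
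$\Prb(\hat x\in X_0)\geq C^{-1}$.

\emph{Smoothness $1<\nu\leq2$.} Put $r=T^{-1/(2\nu)}$ and
$h=rL^{-2/(\nu-1)}$. Let $\chi$ be smooth and compactly supported, with
$\chi(y)=y_1$ on the unit ball. The function $u=r^\nu\chi((\cdot-\hat x)/r)$
has $\|u\|_{T+1}\leq C$ by \eqref{eq:bump}. If $\hat x\in X_0$, then
\eqref{eq:dual} shows that $\ell_{\hat x}(f)$ has posterior standard deviation
at least $C^{-1}r^{\nu-1}h$. The expected absolute value of a normal variable
is at least $\sqrt{2/\pi}$ times its standard deviation. Equations
\eqref{eq:neighbors} and \eqref{eq:modulus} now give
\[
 \E\Delta(\hat x)\geq C^{-1}r^{\nu-1}h-CLh^\nu\geq T^{-1/2}L^{-C}.
\]

\emph{Smoothness $\nu>2$ and the squared exponential case.} We use the
tradeoff in \citet{Scarlett}: evaluations close to the maximum reveal little
about the slope. The prior has full support in $C^2(X)$. With positive
probability, $f$ is close enough in that norm to
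$-2|x-(\frac12,\ldots,\frac12)|^2$ that its maximizer $x^*$ is within $1/8$ of
the center and $\Delta(x)\geq|x-x^*|^2$ on $X$. On this event,
\[
 \sum_{t\leq T}|x_t-\hat x|^2\leq2\sum_{t\leq T}\Delta(x_t)+2T\Delta(\hat x).
\]
The right side has expectation at most $4\sqrt T$. By Markov's inequality, the
observable event
\[
 \hat x\in X_0,\qquad\sum_{t\leq T}|x_t-\hat x|^2\leq C\sqrt T
\]
has probability at least $C^{-1}$.

Choose $\chi$ positive on $X$ such that $\chi$ and $y\mapsto y_1\chi(y)$
belong to $H$. A smooth cutoff works in the Mat\'ern case, and $k_0$ works in
the squared exponential case. On the observable event,
$u(y)=(y_1-\hat x_1)\chi(y)$ has $\|u\|_{T+1}\leq CT^{1/4}$ and
$\ell_{\hat x}(u)\geq C^{-1}h$. With $h=T^{-1/4}L^{-2}$, the preceding
argument gives
\[
 \E\Delta(\hat x)\geq C^{-1}T^{-1/4}h-CLh^2\geq T^{-1/2}L^{-C}.
\]

\emph{Smoothness $\nu\leq1$.} Choose $h^{2\nu}=1/(TL^4)$. Here $v$ is
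comparable to $h^{2\nu}$. For fixed $y\in X_0$, the function
$u=k_{y+h\mathbf e}+k_{y-h\mathbf e}-2k_y$ satisfies
$\lambda_y(u)=\|u\|_H^2=v$ and
\[
 \|u\|_\infty\leq\int4\sin^2(h\omega_1/2)S(\omega)\,d\omega\leq CLv.
\]
Thus $\|u\|_{T+1}^2\leq v(1+C/L^2)$. By \eqref{eq:dual}, the posterior
variance of $\lambda_y(f)$ is at least $v(1-C/L^2)$ along every history.

The martingale $\lambda_y(\mu_t)$ has conditionally Gaussian increments. Their
conditional variances sum to the fall in posterior variance, which is at most
$Cv/L^2$. Hence $|\lambda_y(\mu_{T+1})|\leq\sqrt v/2$ except with probability
$2e^{-L^2/C}$. The grid argument in the proof of Lemma~\ref{lem:confidence}
gives $\sup_{y\in X_0}|\lambda_y(\mu_{T+1})|\leq\sqrt v$ with probability at
least $1-T^{-4}$. When this holds and $\hat x\in X_0$, the posterior law of
$\lambda_{\hat x}(f)$ is normal with mean at least $-\sqrt v$ and variance at
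least $v/2$. Equation~\eqref{eq:neighbors} gives
$\E\Delta(\hat x)\geq C^{-1}\sqrt v\geq T^{-1/2}L^{-C}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:observed}}\label{app:observed}

\begin{proof}
\emph{Nearly maximal variance.} Since $f$ is bounded and the errors are
unbounded above, $c_t\to\infty$ almost surely. Also
$M=\sup_t\|\mu_t\|_\infty\leq\sup_t\E_t\|f\|_\infty$ is almost surely finite.
From some random date $t_0$ onward, $c_t>3M$, so the numbers $c_t-\mu_t(x)$
are positive and within a factor two of one another. A point with
$s_t(x)>2\bar s_t$ would then have a larger standard deviation and a smaller
standardized distance to the cutoff than $x_t$. Its expected improvement would
be larger. Hence
\[
 \bar s_t\geq\tfrac12s_t^{\max}\quad(t\geq t_0),\qquad
 s_t^{\max}=\max_Xs_t.
\]

\emph{The total number of evaluations.} Fix a dyadic $\delta\leq1/2$ and
consider the dates $t\geq t_0$ with $\delta<s_t^{\max}\leq2\delta$. By
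\eqref{eq:taylor}, $X$ is covered by $C\delta^{-d/\nu}$ cubes to which
Lemma~\ref{lem:budget} applies with $m\leq C$ and
$\eta^2\leq\sigma^2\log(1+\sigma^{-2})\delta^2/8$. For any finite set $I$ of
these dates with evaluations in one cube, \eqref{eq:budget} gives
\[
 |I|\delta^2\leq C\log(1+4|I|\delta^2/\sigma^2),
\]
and so $|I|\leq C\delta^{-2}$. The sequence $s_t^{\max}$ is nonincreasing.
Summing over cubes and over $\delta\geq s_T^{\max}/2$ yields
\begin{equation}\label{eq:total}
 T-t_0\leq C(s_T^{\max})^{-2-d/\nu}.
\end{equation}
In particular, $s_T^{\max}\to0$.

\emph{Evaluations in each region.} Let $Q\subset X$ be a cube of side
$r=(\Lambda s_T^{\max})^{1/\nu}$, where $\Lambda$ is a large constant. Let
$n_Q$ count the evaluations in its interior before date $T$. Apply
\eqref{eq:dual} and \eqref{eq:bump} to a bump supported in that interior, with
maximum one at the center. This gives
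\[
 1\leq(s_T^{\max})^2\bigl(Cr^{-2\nu}+n_Q/\sigma^2\bigr).
\]
For $\Lambda$ large enough, $n_Q\geq\sigma^2/(2(s_T^{\max})^2)$. Any fixed
nonempty open set eventually contains a positive multiple of $r^{-d}$ disjoint
such cubes. By \eqref{eq:total}, it receives at least a positive multiple of
$T-t_0$ evaluations.

Almost surely $f$ is not constant, so $\Delta$ is bounded away from zero on
some open set. Thus $\liminf_TT^{-1}\sum_{t\leq T}\Delta(x_t)>0$ almost
surely, and Fatou's lemma gives $\liminf_TR_T/T>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Bect et al.(2019)]{Bect}
Bect, Julien, Fran\c{c}ois Bachoc, and David Ginsbourger (2019).
A supermartingale approach to Gaussian process based sequential design of
experiments. \emph{Bernoulli} 25(4A).

\bibitem[Bogachev(1998)]{Bogachev}
Bogachev, Vladimir I. (1998).
\emph{Gaussian Measures}. American Mathematical Society.

\bibitem[Bull(2011)]{Bull}
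Bull, Adam D. (2011).
Convergence rates of efficient global optimization algorithms.
\emph{Journal of Machine Learning Research} 12, 2879--2904.

\bibitem[Grill et al.(2018)]{Grill}
Grill, Jean-Bastien, Michal Valko, and R\'emi Munos (2018).
Optimistic optimization of a Brownian. \emph{NeurIPS}.

\bibitem[Ivanik and Lukyanov(2026)]{IvanikLukyanov}
Ivanik, Vasilii, and Georgy Lukyanov (2026).
Contrarian incentives and costly social learning.
arXiv preprint, first posted August 2025; version of 14 September 2026.

\bibitem[Iwazaki(2025)]{Iwazaki}
Iwazaki, Shogo (2025).
Improved regret bounds for Gaussian process upper confidence bound in Bayesian
optimization. \emph{NeurIPS}.

\bibitem[Janz et al.(2020)]{Janz}
Janz, David, David R. Burt, and Javier Gonz\'alez (2020).
Bandit optimisation of functions in the Mat\'ern kernel RKHS. \emph{AISTATS}.

\bibitem[Jones et al.(1998)]{Jones}
Jones, Donald R., Matthias Schonlau, and William J. Welch (1998).
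Efficient global optimization of expensive black-box functions.
\emph{Journal of Global Optimization} 13, 455--492.

\bibitem[Mockus et al.(1978)]{Mockus}
Mockus, Jonas, Vytautas Tiesis, and Antanas \v{Z}ilinskas (1978).
The application of Bayesian methods for seeking the extremum.
In \emph{Towards Global Optimisation 2}. North-Holland.

\bibitem[Pollack and Roy(1993)]{PollackRoy}
Pollack, Richard, and Marie-Fran\c{c}oise Roy (1993).
On the number of cells defined by a set of polynomials.
\emph{Comptes Rendus de l'Acad\'emie des Sciences, S\'erie I} 316.

\bibitem[Ryzhov(2016)]{Ryzhov}
Ryzhov, Ilya O. (2016).
On the convergence rates of expected improvement methods.
\emph{Operations Research} 64(6).

\bibitem[Scarlett(2018)]{Scarlett}
Scarlett, Jonathan (2018).
Tight regret bounds for Bayesian optimization in one dimension. \emph{ICML}.

\bibitem[Srinivas et al.(2010)]{Srinivas}
Srinivas, Niranjan, Andreas Krause, Sham Kakade, and Matthias Seeger (2010).
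Gaussian process optimization in the bandit setting: No regret and
experimental design. \emph{ICML}.

\bibitem[Takeno(2026)]{Takeno2026}
Takeno, Shion (2026).
Towards regret guarantees for one-step lookahead Bayesian optimization.
arXiv:2606.00956.

\bibitem[Takeno et al.(2025)]{TakenoEtAl2025}
Takeno, Shion, Yu Inatsu, Masayuki Karasuyama, and Ichiro Takeuchi (2025).
Regret analysis of posterior sampling-based expected improvement for Bayesian
optimization. arXiv preprint.

\bibitem[Takeno and Iwazaki(2026)]{TakenoIwazaki}
Takeno, Shion, and Shogo Iwazaki (2026).
On regret bounds of Thompson sampling for Bayesian optimization.
arXiv:2603.09276.

\bibitem[Tran-The et al.(2022)]{TranThe}
Tran-The, Hung, Sunil Gupta, Santu Rana, and Svetha Venkatesh (2022).
Regret bounds for expected improvement algorithms in Gaussian process bandit
optimization. \emph{AISTATS}.

\bibitem[Vakili et al.(2021)]{Vakili}
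Vakili, Sattar, Kia Khezeli, and Victor Picheny (2021).
On information gain and regret bounds in Gaussian process bandits.
\emph{AISTATS}.

\bibitem[Wang et al.(2025)]{WangEtAl2025}
Wang, Jingyi, Haowei Wang, Szu Hui Ng, and Cosmin G. Petra (2025).
Bayesian optimization with expected improvement: No regret and the choice of
incumbent. arXiv preprint.

\bibitem[Wang et al.(2022)]{WangTanScarlett}
Wang, Zexin, Vincent Y. F. Tan, and Jonathan Scarlett (2022).
Tight regret bounds for noisy optimization of a Brownian motion.
\emph{IEEE Transactions on Signal Processing} 70.

\bibitem[Wang and de Freitas(2014)]{WangdeFreitas}
Wang, Ziyu, and Nando de Freitas (2014).
Theoretical analysis of Bayesian optimisation with unknown Gaussian process
hyper-parameters. arXiv:1406.7758.

\bibitem[Warren(1968)]{Warren}
Warren, Hugh E. (1968).
Lower bounds for approximation by nonlinear manifolds.
\emph{Transactions of the American Mathematical Society} 133, 167--178.

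\end{thebibliography}
\end{document}
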